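\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cin}{\operatorname{Cin}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\begin{frontmatter}

\title{Positivity and ordering of medium-induced radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sign and ordering theorems for the BDMPS-Z spectrum of massless partons, to all orders in opacity and for a time dependent medium. The splitting rate is non-negative if the sine transform of the collision kernel in $q^2$ is non-negative, which includes every kernel that decreases with $q$. If the transform changes sign, the rate can be made negative. Among the kernels that meet this condition, an ordering that holds at first order in opacity for all formation times holds at all orders. A kernel within a factor $\lambda$ of the hard thermal loop or Gyulassy--Wang kernel gives a spectrum within a factor $\lambda^2$.
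\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A jet can serve as a probe of the quark gluon plasma only to the extent that we know how its modification depends on the plasma. For radiative energy loss this dependence is given by the BDMPS-Z formalism \cite{BDMPS,Zakharov}. Its input is the collision kernel, the rate at which a fast parton receives a transverse kick $q$ at time $t$. Its output is the medium-induced spectrum, the difference between the splitting probabilities with and without the medium. This difference contains interference terms of either sign. It is not evident that it is positive, or that it grows when the scattering gets stronger.

Both questions bear on the program surveyed in the theory overview of Hard Probes 2015 \cite{Overview}. The probabilistic picture of in-medium showers described there \cite{MARTINI,BDIM} presupposes non-negative rates. The overview also leaves open how strongly next to leading order (NLO) corrections \cite{CaronHuot,GMT} affect observables. Since then, NLO and lattice kernels have been compared numerically in particular media \cite{MSSS,SS,Yazdi}. Analytic results exist at first order in opacity \cite{GLV,Wiedemann}, in the harmonic approximation \cite{BDMSexp,Arnold}, and in an expansion around the latter \cite{IOE}. The closest work to ours is that of Rodr\'iguez Calvo \cite{RC}. It treats kernels that are positive superpositions of Gaussians, and writes the spectrum as the Poisson average of the logarithm of a determinant. Positivity for those kernels can be read off from that formula. A kernel with a maximal momentum transfer, for example, is not of this type.

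Here we decompose the kernel into pure phases, which act as thin lenses, instead of Gaussians. The decomposition exists without any assumption on the shape of the kernel, and leads to three results that to our knowledge are new. The first is a sharp criterion for the positivity of the rate. The second is a comparison theorem, which reduces the ordering of two fully resummed spectra to an inequality between one-dimensional integrals. The third is a bound, with the best possible exponent, on how an uncertainty in the kernel propagates to the spectrum. Throughout, the partons are massless, the kernel is isotropic, and the spectrum is integrated over transverse momentum.

We begin with the splitting rate and its representation by lenses. We then discuss positivity, the comparison of media and the size of kernel corrections. Finally we apply the results to the kernels used for QCD.

\section{Splitting rates}
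\label{sec:rates}

Consider a parton of energy $E$, produced at $t=0$, that splits into partons with energy fractions $z$ and $1-z$. The medium ends at $t=L$. With $M=z(1-z)E$ and the splitting function $P(z)$, the induced spectrum is \cite{Zakharov,CHG}
\begin{equation}
\frac{\dd I}{\dd z}=\frac{\alpha_s}{\pi}P(z)\,N,\qquad
N=\frac{\pi}{M^2}\re\int_0^\infty\!\dd t_1\int_{t_1}^\infty\!\dd t_2\,
\nabla_\bx\!\cdot\!\nabla_\by\,[\mathcal K-\mathcal K_0](t_2,\bx;t_1,\by)\Big|_{\bx=\by=0}.
\label{eq:bdmps}
\end{equation}
Here $\mathcal K$ is the propagator of $-\nabla^2/2M-iv$, $\mathcal K_0$ is its vacuum value, and $v=\int\frac{\dd^2q}{(2\pi)^2}\,\mathcal C_{\rm eff}(q,t)\,(1-e^{i\bq\cdot\bx})$. Let $C_0$ be the Casimir of the parent and $C_1,C_2$ those of the daughters. In terms of the Casimir-stripped kernel $\mathcal C$,
\begin{equation}
\mathcal C_{\rm eff}(q)=\frac{C_1+C_2-C_0}{2}\,\mathcal C(q)
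+\frac{C_0+C_2-C_1}{2z^2}\,\mathcal C\Big(\frac qz\Big)
+\frac{C_0+C_1-C_2}{2(1-z)^2}\,\mathcal C\Big(\frac q{1-z}\Big).
\label{eq:eff}
\end{equation}
For a soft gluon of energy $\omega$ one has $M=\omega$, $\mathcal C_{\rm eff}=C_A\mathcal C$ and $\omega\,\dd I/\dd\omega=2\alpha_sC_0N/\pi$.

We use the variables $p=q^2/2M$ and $u=M\bx^2/2$, and write the rate of kicks per unit $p$ as $R_t(p)=M\mathcal C_{\rm eff}(q,t)/2\pi$. Then
\begin{equation}
v_t(u)=\int_0^\infty\!\dd p\,R_t(p)\,\big[1-J_0(2\sqrt{pu})\big].
\label{eq:v}
\end{equation}
Define $F$ by $\int_0^t\dd t_1\nabla_\by\mathcal K(t,\bx;t_1,\by)|_{\by=0}=-(iM/\pi)\,F(u,t)\,\bx/\bx^2$. The Schr\"odinger equation becomes
\begin{equation}
\partial_tF=iu\,\partial_u^2F-v_t(u)F,\qquad F(0,t)=1,
\label{eq:F}
\end{equation}
and $F$ starts from the vacuum solution $e^{iu/t}$ at $t\to0$. Caron-Huot and Gale showed that an integration by parts turns Eq.~(\ref{eq:bdmps}) into the time integral of a rate. In our variables, Eq.~(6) of \cite{CHG} reads
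\begin{equation}
N=\int_0^L\!\dd t\,\Gamma(t),\qquad
\Gamma(t)=\lim_{\delta\downarrow0}\,\re\int_0^\infty\frac{\dd u}{u}\,e^{-\delta u}\,v_t(u)\,F(u,t),
\label{eq:rate}
\end{equation}
where $e^{-\delta u}$ is a convergence factor for the oscillatory integral. Equations (\ref{eq:v})--(\ref{eq:rate}) are our starting point.

At first order in opacity the rate is $\Gamma(t)=\gamma_t(t)$ \cite{GLV,CHG}, with
\begin{equation}
\gamma_t(\tau)=\int_0^\infty\!\dd p\,R_t(p)\Cin(p\tau)
=\int_0^\infty\!\dd p\,h_t(p)\,\frac{1-\cos p\tau}{p},\qquad
h_t(p)=\int_p^\infty\!\dd p'\,R_t(p').
\label{eq:gamma}
\end{equation}
The function $\Cin x=\int_0^x(1-\cos y)\,\dd y/y$ is even and non-negative. We call $\gamma_t$ the single-scattering rate and $h_t$ the tail of the kernel.

A kernel is \emph{regular} if its total variation in $p$ and the integral $\int\dd p\,(1+p^\eta)|R_t(p)|$ are bounded uniformly in $t$, for some $0<\eta\le1$. Coulomb tails and sharp cutoffs are allowed. All kernels are assumed regular until Sec.~\ref{sec:qcd}, where we admit an infrared divergent total rate. The letter $K$ denotes constants that depend only on these bounds and on $L$.

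\section{Random lenses}
\label{sec:lenses}

For a potential linear in $u$, the spectrum is the logarithm of the solution of an ordinary differential equation \cite{Arnold}. Reference \cite{RC} applies this to each configuration of a Poisson gas of Gaussian scatterers $e^{-su}$. We follow the same strategy with the factors $e^{iau}$, $a$ real. Define
\begin{equation}
W_t(\tau)=\int_0^\infty\!\dd p\,R_t(p)\sin p\tau,\qquad
\Lambda_t(a)=\frac{W_t(1/|a|)}{\pi|a|}.
\label{eq:W}
\end{equation}
An integration by parts gives $|W_t|\le K/\tau$, and $|\sin x|\le |x|^\eta$ gives $|W_t|\le K\tau^\eta$. Therefore
\begin{equation}
|\Lambda_t(a)|\le K\min\big(1,|a|^{-1-\eta}\big)\le K/|a|.
\label{eq:Lbound}
\end{equation}

\begin{lemma}
\label{lem:lens}
For $u\ge0$ and real $\tau$,
\begin{equation}
v_t(u)=\int_{-\infty}^\infty\!\dd a\,\Lambda_t(a)\,(1-e^{iau}),\qquad
\gamma_t(\tau)=\int_{-\infty}^\infty\!\dd a\,\Lambda_t(a)\ln|1+a\tau|.
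\label{eq:lens}
\end{equation}
\end{lemma}

\begin{proof}
We drop the label $t$. The functions $\int\dd p\,R(p)J_0(2\sqrt{pu})$ and $\int\dd a\,\Lambda(a)e^{iau}$ are bounded and continuous in $u$. The Laplace transform of the first is $s^{-1}\int\dd p\,R(p)e^{-p/s}$. That of the second is
\[
2\int_0^\infty\!\dd a\,\frac{s\,\Lambda(a)}{s^2+a^2}
=\frac{2}{\pi s}\int_0^\infty\!\dd\tau\,\frac{\tau\,W(\tau)}{\tau^2+s^{-2}}.
\]
They agree because $\frac2\pi\int_0^\infty\dd\tau\,\tau\sin(p\tau)/(\tau^2+s^{-2})=e^{-p/s}$. The $p$ and $\tau$ integrals can be exchanged, since the second mean value theorem bounds the partial $\tau$ integrals uniformly in $p$. The two functions are thus equal, and subtracting them from their value at $u=0$ gives the first identity.

Now multiply both forms of $v$ by $e^{iuY}/u$, with $\im Y>0$, and integrate over $u$. With $\Ein w=\int_0^1(1-e^{-wx})\,\dd x/x$ this gives
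\begin{equation}
\re\int_0^\infty\frac{\dd u}{u}\,v(u)\,e^{iuY}
=\int\dd a\,\Lambda(a)\ln\Big|1+\frac aY\Big|
=\re\int\dd p\,R(p)\Ein\Big(\frac{ip}{Y}\Big).
\label{eq:frullani}
\end{equation}
Let $Y\to1/\tau+i0$ by dominated convergence, and use $\re\Ein(ix)=\Cin x$.
\end{proof}

A configuration $X$ is a finite set of lenses $(t_j,a_j)$ with $0<t_1<\dots<t_n<L$. We define the average
\begin{equation}
\langle f\rangle=e^{-\chi}\sum_{n\ge0}\ \int_{t_1<\dots<t_n}\ \prod_{j=1}^n\dd t_j\,\dd a_j\,\Lambda_{t_j}(a_j)\,f(X),
\qquad \chi=\int_0^L\!\dd t\int\dd a\,\Lambda_t(a).
\label{eq:avg}
\end{equation}
By the proof of Lemma~\ref{lem:lens}, $\chi=\int\dd t\,\dd p\,R_t(p)$ is the opacity. We have $\langle1\rangle=1$, but the weights may be negative. They form a probability distribution, that of a Poisson process, when $W_t\ge0$.

For each configuration let $b(t)$ be the real solution of
\begin{equation}
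\ddot b=\sum_ja_j\,\delta(t-t_j)\,b,\qquad b(0)=0,\quad\dot b(0)=1,
\label{eq:b}
\end{equation}
and set $\zeta=b/\dot b$ and $c=\dot b(L)$. Between lenses $\zeta$ grows at unit speed, so in vacuum $\zeta(t)=t$. At a lens, $\dot b$ is multiplied by $1+a_j\zeta(t_j^-)$. The next estimate justifies the exchanges of limits below.

\begin{lemma}
\label{lem:log}
Fix the times of $n$ lenses, and let $Q$ be $\dot b(t^\pm)$ or $b(t)/t$, with $0<t\le L$. Then
\[
\int\prod_{j=1}^n\dd a_j\,|\Lambda_{t_j}(a_j)|\;\big|\ln|Q|\big|\le nK^n.
\]
\end{lemma}

\begin{proof}
$Q$ is affine in each $a_j$ and equals $1$ when all $a_j$ vanish. The coefficient of a product of $k$ of the $a_j$ is a product of time intervals, bounded by $L^k$. Hence $|Q|\le\prod_j(1+L|a_j|)$, and Eq.~(\ref{eq:Lbound}) controls the positive part of the logarithm.

For the negative part, switch the lenses on one at a time. Step $j$ multiplies $Q$ by $1+a_j\tau$, where $\tau$ is independent of $a_j$ and finite almost everywhere. By Eq.~(\ref{eq:Lbound}), and uniformly in $\tau$,
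\[
\int\dd a\,|\Lambda_t(a)|\max\big(0,-\ln|1+a\tau|\big)\le K\int_{-2}^0\frac{\dd x}{|x|}\,\big|\ln|1+x|\big|<\infty.
\]
Summing over the $n$ steps gives the claim.
\end{proof}

\begin{theorem}
\label{thm:rep}
For every regular kernel,
\begin{equation}
\Gamma(t)=\big\langle\gamma_t(\zeta(t))\big\rangle,\qquad N=\big\langle\ln|c|\big\rangle,
\label{eq:rep}
\end{equation}
and the series converge absolutely.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lens}, $v_t$ is a constant minus the bounded function $\int\dd a\,\Lambda_t(a)e^{iau}$. Exponentiate the constant and expand the solution of Eq.~(\ref{eq:F}) in the remainder. This Dyson series is the average (\ref{eq:avg}) of solutions that evolve freely and are multiplied by $e^{ia_ju}$ at the times $t_j$.

The function $e^{iuS}$ solves the free equation if $\dot S=-S^2$, and a lens shifts $S$ by $a_j$. Starting from $S=1/t$ we obtain $S=\dot b/b=1/\zeta$. The formula continues through the zeros of $b$, as the limit of the smooth solutions with $\im S>0$. Thus
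\[
F(u,t)=\big\langle e^{iuS(t)}\big\rangle,
\]
and the series converges uniformly because $|e^{iuS}|=1$.

Insert this in Eq.~(\ref{eq:rate}). For $\delta>0$ the $u$ integral commutes with the average, and Eq.~(\ref{eq:frullani}) gives
\[
\Gamma(t)=\lim_{\delta\downarrow0}\Big\langle\int\dd a\,\Lambda_t(a)\,\big[\ln|S+a+i\delta|-\ln|S+i\delta|\big]\Big\rangle.
\]
For real $y$ and $\delta\le1$ we have $\big|\ln|y+i\delta|\big|\le\ln2+\big|\ln|y|\big|$. Both $S=\dot b/b$ and $S+a=(\dot b+ab)/b$ are covered by Lemma~\ref{lem:log}, the latter with an extra lens at $t$. Dominated convergence and Lemma~\ref{lem:lens} give the first formula.

Finally, $\ln|c|=\sum_j\ln|1+a_j\zeta(t_j^-)|$. In the average of this sum, call the selected lens $(t,a)$. The weights of the later lenses sum to one. What remains is $\int\dd t\,\dd a\,\Lambda_t(a)\langle\ln|1+a\zeta(t)|\rangle=\int\dd t\,\Gamma(t)$. For positive weights this relabeling is Mecke's formula \cite{LP}.
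\end{proof}

The resummed rate is therefore the single-scattering rate, with the elapsed time replaced by a random effective time. For $W\ge0$, Eq.~(\ref{eq:b}) is the Frisch--Lloyd model of one-dimensional localization \cite{FL} at zero energy. In a uniform medium the stationary form of Eq.~(\ref{eq:F}) is the massless equation of Arnold, Moore and Yaffe \cite{AMY}. It coincides, up to complex conjugation, with the equation that determines the Lyapunov exponent of that model, Eq.~(2.17) of \cite{GTT} at $E=g=0$.

\section{Positivity}
\label{sec:positivity}

A shower can use $\Gamma(t)$ as a branching rate only if it is non-negative. We call a regular kernel \emph{admissible} if, for all $t$,
\begin{equation}
R_t(p)\ge0\quad(p>0)\qquad\text{and}\qquad W_t(\tau)\ge0\quad(\tau>0).
\label{eq:adm}
\end{equation}
The second condition says that the sine transform of $\mathcal C_{\rm eff}$ in $q^2$ is non-negative. It is not affected by the scale $M$ in $p=q^2/2M$. Every non-negative regular kernel that is non-increasing in $q$ is admissible. Such a kernel is a positive superposition of steps $\theta(p_0-p)$, and a step has $W=(1-\cos p_0\tau)/\tau$.

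\begin{theorem}
\label{thm:pos}
(a) For an admissible kernel $\Gamma(t)\ge0$ at all times. In particular $N\ge0$, and extending the medium cannot lower $N$.

(b) Let $R\ge0$ be a time independent regular kernel with $W(t_0)<0$ for some $t_0>0$. There is a medium, made of a layer with kernel proportional to $R$ followed by a layer with a Gaussian kernel, in which the second layer lowers $N$. The rate is then negative on a set of times of positive measure.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:rep}, because the weights are positive and $\gamma_t\ge0$.

For (b), choose an interval $I$ around $t_0$ on which the continuous function $W$ is negative, and fill it with the kernel $\lambda R$. Fill a later interval $J$, ending at $L$, with the kernel $\rho\,s^{-1}e^{-p/s}$. Its single-scattering rate is $\frac \rho2\ln(1+s^2\tau^2)$. By Theorem~\ref{thm:rep} and Lemma~\ref{lem:log}, the second layer changes $N$ by
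\[
\rho\int_J\dd t\,g_s(t)+O(\rho^2),\qquad g_s(t)=\Big\langle\tfrac12\ln\big(1+s^2\zeta(t)^2\big)\Big\rangle,
\]
where the average involves the first layer only. We evaluate $g_s$ for small $s$, with $s,\lambda\le1$.

The term without lenses is $O(s^2)$. In a term with $k\ge1$ lenses, let $(t_k,a)$ be the last one. Then $\zeta(t)=d+1/\sigma$, with $d=t-t_k\le L$ and $\sigma=a+S(t_k^-)$. Hence
\[
\tfrac12\ln(1+s^2\zeta^2)\le s^2L^2+\tfrac12\ln\big(1+2s^2/\sigma^2\big).
\]
The last term integrates over $\sigma$ to $\sqrt2\pi s$. Since $\Lambda$ is bounded and integrable, the integral over $a$ is at most $K\lambda s$. All terms with $k\ge2$ together are therefore bounded by $K\lambda^2s$.

For $k=1$ we have $S(t_1^-)=1/t_1$, and we substitute $a=-1/t_1+sx$. The bound just given allows the limit $s\to0$ under the integral, its first term contributing only $O(s^2)$. We use $\int\dd x\,\frac12\ln(1+x^{-2})=\pi$ and $\pi\Lambda(-1/t_1)=t_1W(t_1)$, where $\Lambda$ belongs to $R$. This gives
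\[
\limsup_{s\to0}\ \frac1{s|J|}\int_J\dd t\,g_s(t)\le\lambda\,e^{-\chi}\int_I\dd t_1\,t_1W(t_1)+K\lambda^2.
\]
The right side is negative for small $\lambda$. Choosing $\lambda$, then $s$, and then $\rho$ sufficiently small completes the proof.
\end{proof}

Since Gaussian kernels are admissible, no further non-negative regular kernel can be added to the admissible class without producing negative rates.

\section{Comparison of media}
\label{sec:comparison}

The resummed spectra of two kernels are usually compared by solving the evolution equation for each density profile and energy \cite{CHG,AAD,SS}. For admissible kernels the first order in opacity can decide the comparison. We write $N[R]$ for the spectrum of the kernel $R$.

\begin{theorem}
\label{thm:comp}
Let $R$ and $R'$ be admissible. If $\gamma_t(\tau)\le\gamma'_t(\tau)$ for all $t$ and $\tau$, then $N[R]\le N[R']$.

For time independent $R$ and $R'$ the condition is also necessary: $N[\rho R]\le N[\rho R']$ holds for all bounded density profiles $\rho(t)\ge0$ of finite length if and only if $\gamma\le\gamma'$.
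\end{theorem}

\begin{proof}
Consider a family $R+\theta\,\delta R$, with $\delta R$ regular and of any sign. By Lemma~\ref{lem:log} the series for $\langle\ln|c|\rangle$ is entire in $\theta$, and can be differentiated term by term. Differentiating the product in Eq.~(\ref{eq:avg}) adds a lens, and differentiating $e^{-\chi}$ subtracts the term without it:
\[
\frac{\dd N}{\dd\theta}=\int\dd t\,\dd a\;\delta\Lambda_t(a)\,\Big\langle\ln\big|c\big(X\cup\{(t,a)\}\big)\big|-\ln|c(X)|\Big\rangle_\theta.
\]
Since $c$ is real and affine in each lens strength,
\[
c\big(X\cup\{(t,a)\}\big)=c(X)\,\big(1+a\,\tau_t(X)\big),
\]
with a real number $\tau_t$ that does not depend on $a$. Explicitly, $\tau_t=b(t)\tilde b(t)/c$, where $\tilde b$ solves the differential equation (\ref{eq:b}) with value $1$ and slope $0$ at $L$. Lemma~\ref{lem:lens} now gives
\begin{equation}
\frac{\dd N}{\dd\theta}=\int_0^L\!\dd t\,\big\langle\delta\gamma_t(\tau_t)\big\rangle_\theta.
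\label{eq:response}
\end{equation}
Take $\delta R=R'-R$. For $0\le\theta\le1$ the kernel is admissible, so the average has positive weights. As $\delta\gamma_t\ge0$, the derivative is non-negative, which proves the first claim.

Conversely, suppose $\gamma(\tau_0)>\gamma'(\tau_0)$. By continuity this holds on an interval $I$ around $\tau_0$. For a constant density $\rho$ on $I$, the spectra differ by $\rho\int_I\dd t\,[\gamma(t)-\gamma'(t)]+O(\rho^2)$, so their order is reversed for small $\rho$.
\end{proof}

Equation (\ref{eq:response}) also fixes the sign of a perturbative correction around an admissible kernel. If $\delta\gamma_t\ge0$, the term linear in $\delta R$ is non-negative, whether or not $\delta R$ is admissible.

\begin{corollary}
\label{cor:tail}
Among admissible kernels, $h_t\le h'_t$ implies $N[R]\le N[R']$. The spectrum therefore cannot decrease when the density is raised at any time, when scatterers are added, or when the kicks are made harder. At fixed $\mathcal C_{\rm eff}$ it is non-increasing in $M$. In particular, the soft gluon spectrum $\omega\,\dd I/\dd\omega$ is non-increasing in $\omega$.
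\end{corollary}

\begin{proof}
The tail enters Eq.~(\ref{eq:gamma}) with a non-negative weight. It equals the rate of kicks with $q^2>2Mp$, which is non-increasing in $M$.
\end{proof}

\section{Size of kernel corrections}
\label{sec:size}

To turn the ordering into an error estimate, we need to know how fast the spectrum of a reference kernel can grow. As references we take regular \emph{Gaussian mixtures},
\[
R_t(p)=\int\nu_t(\dd s)\,s^{-1}e^{-p/s},\qquad \nu_t\ge0,
\]
for which $v_t=\int\nu_t(\dd s)(1-e^{-su})$. Here we use the representation of \cite{RC} (Eq.~(31) and Sec.~IV\,B there):
\begin{equation}
N=\mathbb E\ln|c|,\qquad c=\det(1+i\Sigma G),\qquad\Sigma={\rm diag}(s_j),\quad G_{jk}=\min(t_j,t_k).
\label{eq:det}
\end{equation}
The expectation is over Poisson points $(t_j,s_j)$ of intensity $\dd t\,\nu_t(\dd s)$. This is Eq.~(\ref{eq:rep}) with $e^{iau}$ replaced by $e^{-su}$, that is, with $a_j=is_j$. The matrix $G$ is positive definite.

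\begin{theorem}
\label{thm:growth}
For Gaussian mixtures $R$ and $D$, and $\lambda\ge1$,
\begin{equation}
N[\lambda R]\le\lambda^2N[R],\qquad\sqrt{N[R+D]}\le\sqrt{N[R]}+\sqrt{N[D]}.
\label{eq:growth}
\end{equation}
The exponent $2$ cannot be lowered.
\end{theorem}

\begin{proof}
Put $B=\Sigma^{1/2}G\Sigma^{1/2}$. Then $c=\det(1+iB)$ and $2\ln|c|=\tr\ln(1+B^2)$. Let $c_{(j)}$ be the determinant with scatterer $j$ removed. By Cramer's rule $c_{(j)}/c=[(1+iB)^{-1}]_{jj}$, whose real part is $[(1+B^2)^{-1}]_{jj}$. Jensen's inequality in the spectral decomposition of $B$ gives
\[
\ln|c/c_{(j)}|\le-\ln\big[(1+B^2)^{-1}\big]_{jj}\le\big[\ln(1+B^2)\big]_{jj}.
\]
Differentiating the Poisson series with respect to the overall density, we find
\begin{equation}
\lambda\frac{\dd}{\dd\lambda}N[\lambda R]=\mathbb E\sum_j\ln|c/c_{(j)}|\le\mathbb E\tr\ln(1+B^2)=2N[\lambda R].
\label{eq:logder}
\end{equation}
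This integrates to the first inequality.

For the second, superpose independent configurations for $R$ and $D$. Split $\Sigma=\Sigma_1+\Sigma_2$ accordingly, and set $A_i=G^{1/2}\Sigma_iG^{1/2}$. The values of $2\ln|c|$ for the two configurations and for their union are $\ln\det(1+A^2)$, with $A=A_1$, $A_2$ and $A_1+A_2$. For every $\kappa>0$,
\[
(A_1+A_2)^2\le(1+\kappa)A_1^2+(1+\kappa^{-1})A_2^2.
\]
On positive semidefinite matrices $Z$, the function $\ln\det(1+Z)$ is monotone and subadditive. Moreover $\ln(1+kx)\le k\ln(1+x)$ for $k\ge1$ and $x\ge0$. Thus $N[R+D]\le(1+\kappa)N[R]+(1+\kappa^{-1})N[D]$, and we minimize over $\kappa$.

For a uniform medium with a single width $s\to0$ and scattering rate $\rho$,
\[
N/s^2\to\tfrac12\mathbb E\tr G^2=\rho L^3/6+\rho^2L^4/12.
\]
The quadratic term dominates for $\rho L\gg1$, so the exponent is optimal.
\end{proof}

Theorem~\ref{thm:comp} transfers these bounds to kernels that need not be Gaussian mixtures.

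\begin{corollary}
\label{cor:error}
Let $R$ and $D$ be Gaussian mixtures, let $R'$ be any admissible kernel, and let $\lambda\ge1$. With the conditions on the left imposed for all $t$ and $\tau$,
\begin{align}
\lambda^{-1}\gamma\le\gamma'\le\lambda\gamma
&\quad\Longrightarrow\quad\lambda^{-2}N[R]\le N[R']\le\lambda^2N[R],
\label{eq:mult}\\
\gamma\le\gamma'\le\gamma+\gamma_D
&\quad\Longrightarrow\quad\sqrt{N[R]}\le\sqrt{N[R']}\le\sqrt{N[R]}+\sqrt{N[D]}.
\label{eq:add}
\end{align}
For any regular correction $\delta R$, the linear change of $N[R]$ obeys $|\delta N|\le2N[R]\,\sup_{t,\tau}|\delta\gamma/\gamma|$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:comp} places $N[R']$ between $N[R/\lambda]$ and $N[\lambda R]$ in the first case, and between $N[R]$ and $N[R+D]$ in the second. Now apply Eq.~(\ref{eq:growth}). For the last claim, Eq.~(\ref{eq:response}) gives $|\delta N|\le\sup|\delta\gamma/\gamma|\int\dd t\,\langle\gamma_t(\tau_t)\rangle$. The integral is the derivative of $N[\lambda R]$ at $\lambda=1$, which is at most $2N[R]$ by Eq.~(\ref{eq:logder}).
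\end{proof}

By Eq.~(\ref{eq:gamma}), it suffices to check the conditions for the tails, or pointwise for the kernels. For instance, an admissible kernel that stays within a factor $1.1$ of the reference gives a spectrum within a factor $1.21$, for every length and expansion history.

\section{QCD kernels}
\label{sec:qcd}

The standard choices are the Gyulassy--Wang (GW) kernel \cite{GW} and the hard thermal loop (HTL) kernel \cite{AGZ},
\[
\mathcal C_{\rm GW}=\frac{A}{(q^2+\mu^2)^2},\qquad\mathcal C_{\rm HTL}=\frac{A}{q^2(q^2+m_D^2)},
\]
whose parameters may depend on time. Both are superpositions of Gaussians \cite{RC}.

The HTL kernel has an infrared divergent total rate. For such kernels, assumed non-increasing, we define $N$ by replacing $R_t(p)$ with $R_t(p+\epsilon)$ and letting $\epsilon\downarrow0$. The limit exists by Corollary~\ref{cor:tail}. It is finite whenever $R_t(p)\le Kp^{-3/2}$. Indeed, the regulated kernels then have $W_t(\tau)\le\tau\int_0^{\pi/\tau}\dd p\,pR_t(p)\le K\sqrt\tau$, while $|c|\le\prod_j(1+L|a_j|)$ gives
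\[
N\le\frac2\pi\int_0^L\!\dd t\int_0^\infty\frac{\dd\tau}{\tau}\,W_t(\tau)\ln(1+L/\tau).
\]
For regular kernels the limit returns the value of Theorem~\ref{thm:rep}, by dominated convergence. The regulator preserves Gaussian mixtures and linear inequalities between tails. The preceding inequalities for $N$ therefore carry over, with their conditions imposed on the tails.

For soft gluons and for $g\to gg$, the effective kernel (\ref{eq:eff}) is a positive combination of rescaled copies of $\mathcal C$, and inherits the properties we need. The other two channels contain the weight $-1/2N_c$, so the conditions must be checked on $\mathcal C_{\rm eff}$. For the HTL kernel they hold. We have
\[
z^{-2}\,\mathcal C_{\rm HTL}(q/z)=\frac{A}{m_D^2}\int_0^\infty\!\dd y\,e^{-yq^2}\phi(z^2y),\qquad\phi(y)=1-e^{-m_D^2y},
\]
and $z^2\phi(y)\le\phi(z^2y)\le\phi(y)$. The weight of each Gaussian in $\mathcal C_{\rm eff}$ is then at least $(N_c/2-1/2N_c)\,\phi$ for $q\to gq$, and at least $(N_c/4-1/2N_c)\,\phi$ for $g\to q\bar q$. Both are positive for $N_c\ge2$. The remaining examples refer to soft gluons.

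Sharp cutoffs act very differently at the two ends of the kernel. A cutoff $q<q_{\rm max}$ leaves a decreasing kernel non-increasing. The rate stays non-negative, and the spectrum is non-decreasing in $q_{\rm max}$. If instead a Coulomb kernel is screened by a cutoff $q>q_{\rm min}$, then $R\propto\theta(p-p_0)/p^2$ and $W(\tau)\propto\cos(p_0\tau)/\tau+O(\tau^{-2})$. This changes sign, so by Theorem~\ref{thm:pos} such a layer can make the rate negative at later times.

The two standard kernels can be ordered. At equal $A$ their tails are proportional to $1/(q^2+\mu^2)$ and $m_D^{-2}\ln(1+m_D^2/q^2)$. Since $\ln(1+1/x)\ge1/(x+\frac12)$,
\begin{equation}
N_{\rm GW}\le N_{\rm HTL}\qquad\text{if }\mu^2\ge m_D^2/2\text{ at all times},
\end{equation}
for every density profile and gluon energy. The threshold is the sharp one for the condition in Theorem~\ref{thm:comp}. The tails differ by a term proportional to $(\mu^2-m_D^2/2)/q^4$ at large $q$, so that $\gamma_{\rm HTL}-\gamma_{\rm GW}\propto(\mu^2-m_D^2/2)\,\tau^2\ln(1/\tau)$ at small $\tau$. In the same way, raising $\mu^2$ by a factor $\lambda$ at fixed $A$ lowers $N_{\rm GW}$ by at most a factor $\lambda^2$.

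The $O(g)$ correction to the kernel grows like $1/q^3$ at small $q$ \cite{CaronHuot}, so its ratio to the HTL kernel is unbounded. The bound suited to this case is Eq.~(\ref{eq:add}) with $D\propto q^{-3}$, which is again a superposition of Gaussians. We have not verified the conditions for the full NLO and lattice kernels \cite{MSSS}. For a given kernel they involve only the one-dimensional integrals (\ref{eq:gamma}) and (\ref{eq:W}).

Finally, for independent soft emissions and a spectrum falling like $p_T^{-n}$, the usual approximation to the quenching factor is \cite{BDMSq}
\[
\mathcal Q=\exp\Big[-\int\dd\omega\,\frac{\dd I}{\dd\omega}\,\big(1-e^{-n\omega/p_T}\big)\Big].
\]
Changing $\omega$ only rescales $\tau$ in $\gamma_t$, so the conditions above hold at all $\omega$ if they hold at one. Theorem~\ref{thm:comp} then gives $\mathcal Q'\le\mathcal Q$. Under the condition of Eq.~(\ref{eq:mult}) we obtain $\mathcal Q^{\lambda^2}\le\mathcal Q'\le\mathcal Q^{1/\lambda^2}$, path by path.

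\section{Summary}

For massless partons, the resummed splitting rate is an average of single-scattering rates over random effective times. The weights are probabilities when the sine transform of the kernel in $q^2$ is non-negative, and this is the exact condition for the rate to stay non-negative in layered media that include soft scatterers. For such kernels, which include all decreasing ones, an ordering of the single-scattering rates implies the same ordering of the resummed spectra. Around the standard QCD kernels, a factor $\lambda$ in the kernel costs at most $\lambda^2$ in the spectrum.

The proofs do not cover thermal or quark masses, anisotropic kernels, or cuts on the emission angle. Of the NLO effects they address only the change of the kernel, not the corrections to drag and wide angle emission \cite{GMT}. It also remains open whether the time integrated spectrum can be negative for a non-negative kernel that is not admissible.

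\begin{thebibliography}{99}

\bibitem{BDMPS} R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e, D.~Schiff, Nucl. Phys. B 483 (1997) 291; Nucl. Phys. B 484 (1997) 265.

\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett. 63 (1996) 952; JETP Lett. 65 (1997) 615.

\bibitem{Overview} B.~Schenke, Theory @ Hard Probes 2015, proceedings of Hard Probes 2015, Montreal (2015).

\bibitem{MARTINI} B.~Schenke, C.~Gale, S.~Jeon, Phys. Rev. C 80 (2009) 054913.

\bibitem{BDIM} J.-P.~Blaizot, F.~Dominguez, E.~Iancu, Y.~Mehtar-Tani, JHEP 06 (2014) 075.

\bibitem{CaronHuot} S.~Caron-Huot, Phys. Rev. D 79 (2009) 065039.

\bibitem{GMT} J.~Ghiglieri, G.~D.~Moore, D.~Teaney, JHEP 03 (2016) 095.

\bibitem{MSSS} G.~D.~Moore, S.~Schlichting, N.~Schlusser, I.~Soudi, arXiv:2105.01679.

\bibitem{SS} S.~Schlichting, I.~Soudi, arXiv:2111.13731.

\bibitem{Yazdi} R.~M.~Yazdi, S.~Shi, C.~Gale, S.~Jeon, arXiv:2206.05855.

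\bibitem{GLV} M.~Gyulassy, P.~Levai, I.~Vitev, Nucl. Phys. B 594 (2001) 371.

\bibitem{Wiedemann} U.~A.~Wiedemann, Nucl. Phys. B 588 (2000) 303.

\bibitem{BDMSexp} R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller, D.~Schiff, Phys. Rev. C 58 (1998) 1706, arXiv:hep-ph/9803473.

\bibitem{Arnold} P.~Arnold, Phys. Rev. D 79 (2009) 065025, arXiv:0808.2767.

\bibitem{IOE} Y.~Mehtar-Tani, JHEP 07 (2019) 057, arXiv:1903.00506.

\bibitem{RC} M.~Rodr\'iguez Calvo, A Poisson-gas approach to medium-induced gluon radiation, arXiv:2611.11606.

\bibitem{CHG} S.~Caron-Huot, C.~Gale, Phys. Rev. C 82 (2010) 064902, arXiv:1006.2379.

\bibitem{LP} G.~Last, M.~Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.

\bibitem{FL} H.~L.~Frisch, S.~P.~Lloyd, Phys. Rev. 120 (1960) 1175.

\bibitem{AMY} P.~Arnold, G.~D.~Moore, L.~G.~Yaffe, JHEP 06 (2002) 030.

\bibitem{GTT} A.~Grabsch, C.~Texier, Y.~Tourigny, One-dimensional disordered quantum mechanics and Sinai diffusion with random absorbers, arXiv:1310.6519.

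\bibitem{AAD} C.~Andres, L.~Apolin\'ario, F.~Dominguez, JHEP 07 (2020) 114.

\bibitem{GW} M.~Gyulassy, X.-N.~Wang, Nucl. Phys. B 420 (1994) 583.

\bibitem{AGZ} P.~Aurenche, F.~Gelis, H.~Zaraket, JHEP 05 (2002) 043.

\bibitem{BDMSq} R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller, D.~Schiff, JHEP 09 (2001) 033.

\end{thebibliography}

\end{document}
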